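\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Compact packings with $n$ sizes of disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Take a family of discs with disjoint interiors and join the centres of any two tangent discs by a segment.
Following Fejes T\'oth \cite{FT64}, the family is a {\em compact packing} if these segments triangulate the plane, so that every interstice is bounded by three discs.
Let $N_n$ be the number of tuples $r_1<\dots<r_n$, up to scaling, which are the radii of a compact packing in which each size is used.

The hexagonal packing gives $N_1=1$.
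Kennedy \cite{Ken06} proved that $N_2=9$, and Fernique, Hashemi and Sizova \cite{FHS} that $N_3=164$.
Messerschmidt \cite{Mes} then showed that $N_n$ is always finite (see \cite{KM} for higher dimensions), and pointed out that his proof gives no quantitative bound.
The largest possible value of $r_1/r_n$ for $n\geq 2$ has recently been found by Zhang \cite{Zha}.

This paper is about the growth of $N_n$, whose value is the first open question of the survey \cite{Fer}.
We know of no earlier explicit upper bound, and of no earlier superexponential lower bound.
We prove:

\begin{theorem}\label{th:main}
As $n$ tends to infinity,
$$
n^{(1-o(1))n}\leq N_n\leq \exp\big(n^{(6+o(1))n}\big).
$$
The upper bound also holds for the ratio $r_n/r_1$ in any compact packing with $n$ sizes.
\end{theorem}

If the number of neighbours of a disc is bounded, we get the exact order of growth of the logarithm.
Let $N_n(D)$ count the tuples which allow a compact packing where no disc touches more than $D$ others.

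\begin{theorem}\label{th:bounded}
One always has $N_n(D)\leq n^{(D+1)n}$.
For every $\varepsilon>0$ there is a $D$ such that $N_n(D)\geq n^{(1-\varepsilon)n}$ for all large $n$, even if only periodic packings are allowed.
In particular, $\log N_n(D)=\Theta(n\log n)$ for every large enough fixed $D$.
\end{theorem}

We also show that only $\exp(O(n^4\log n))$ tuples allow a saturated compact packing (Proposition~\ref{prop:saturated}).
No computer is used.
Whether $\log N_n=\Theta(n\log n)$ without any restriction on the packings remains open.

The upper bounds are proved in Sections~\ref{sec:radii} to~\ref{sec:large}.
The lower bound is proved independently, in Sections~\ref{sec:rational} to~\ref{sec:inserted}.

\section{Notation}

We assume $n\geq 2$.
A disc of radius $r_i$ has {\em size} $i$, and its {\em curvature} is $1/r_i$.
The {\em edges} and {\em triangles} of a compact packing are those of its triangulation.
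The {\em corona} of a disc is the cyclic sequence of the discs which touch it.

For three mutually tangent discs of radii $x,y,z$, the angle $\theta=\widehat{xyz}$ of their triangle at the centre of the second one satisfies
\begin{equation}\label{eq:angle}
\sin^2\frac{\theta}{2}=\frac{x}{x+y}\cdot\frac{z}{z+y}.
\end{equation}
It is invariant under scaling and strictly increasing in $x$ and $z$.
Its {\em type} is the triple of the three sizes, up to reversal.
There are $n^2(n+1)/2$ types, at most $n^2$ of which have a given middle size.
The {\em angle vector} of a corona counts the angles of each type at the central disc.
These angles sum to $2\pi$.

By \eqref{eq:angle}, the angles at a disc of radius at most $Lr_1$ are at least $2/(L+1)$.
Its corona therefore has at most $\pi(L+1)\leq 7L$ discs.

\section{Coronas and radii}
\label{sec:radii}

The fact that $n-1$ well chosen coronas determine the radii is due to Messerschmidt \cite{Mes}.
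We recall the argument, since the count depends on it.

\begin{lemma}\label{lem:count}
One has $N_n(D)\leq n^{(D+1)n}$ and $N_n(D)\leq (D+1)^{n^3}$.
\end{lemma}

\begin{proof}
Given a compact packing, link two sizes when two discs of these sizes touch.
This graph is connected.
For each $i<n$, choose the corona of a disc of size $i$ which contains a size closer to $n$ in the graph.

Suppose that the chosen angle vectors all give the sum $2\pi$ for two different tuples $r$ and $r'$ with $r_n=r'_n=1$.
By symmetry we may assume $t:=\max_i r'_i/r_i>1$.
The set $J$ of sizes where the maximum is reached does not contain $n$.
Hence the chosen corona of some $i\in J$ contains a size outside $J$.
Its angle sum is strictly smaller for $r'$ than for $tr$, a contradiction.

The tuple is thus determined by $n-1$ angle vectors.
Each has at most $(D+1)^{n^2}$ possible values.
Each also comes from one of the at most $n^{D+1}$ words of length at most $D$ on $n$ letters.
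\end{proof}

To bound $N_n$, it is now enough to bound each ratio $r_{k+1}/r_k$.

\section{Small coronas}
\label{sec:small}

Fix a compact packing with $n$ sizes and an index $k<n$.
Scale it so that $r_k=1$, and set $L:=1/r_1$ and $R:=r_{k+1}$.
A disc is {\em small} if its radius is at most $1$, and {\em large} otherwise.
In Lemmas~\ref{lem:three} to~\ref{lem:gap} we assume that
\begin{equation}\label{eq:gap}
R\geq 200n.
\end{equation}

\begin{lemma}\label{lem:three}
No point is within distance $R/10$ of three large discs.
\end{lemma}

\begin{proof}
Each of the three discs would contain a disc of radius $R$ centred within $1.1R$ of the point.
Two of these centres would be at distance at most $1.1\sqrt3R<2R$, so two discs would overlap.
\end{proof}

Link two sizes when they are those of two tangent discs, at least one of which is small.
The connected components of this graph are called {\em clusters}.

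A real function $u$ on the sizes can be seen as a function on the discs.
It is {\em balanced} if every small disc has a neighbour where $u$ is larger exactly when it has a neighbour where $u$ is smaller.
Nothing is required at the large discs.
A maximum principle nevertheless holds.

\begin{lemma}\label{lem:balanced}
A balanced function is constant on each cluster.
\end{lemma}

\begin{proof}
Otherwise, $u$ takes different values at the two ends of an edge $e$ which has a small end.
Choose a number between these two values which is not a value of $u$.
Say that an edge is {\em crossing} if the values at its ends are on opposite sides of this number.

Since $u$ is balanced, each crossing edge $f$ extends to a path along which $u$ is strictly increasing, whose inner discs are small, and whose ends $w_f$ and $v_f$ are large.
The sizes on this path are distinct, so it has at most $n-2$ inner discs.
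The contact point $p_f$ of the two ends of $f$ is thus within $2n-4$ of both $v_f$ and $w_f$.

Suppose that two crossing edges $f$ and $f'$ lie in one triangle and that $f$ has a small end.
If $f'$ has a small end too, then $|p_f-p_{f'}|\leq 4$.
If not, $p_f$ lies on a small disc which touches both ends of $f'$.
Either way, $p_f$ is within $2n$ of $v_f$, $w_f$, $v_{f'}$ and $w_{f'}$.
Lemma~\ref{lem:three} then gives
\begin{equation}\label{eq:pair}
\{v_{f'},w_{f'}\}=\{v_f,w_f\}.
\end{equation}

A triangle has zero or two crossing edges.
In the second case, join their contact points by a segment.
These segments form disjoint simple curves, each of which is closed or infinite in both directions.
Let $\gamma$ be the one through $p_e$.
Write $v=v_e$ and $w=w_e$, and let $\mathcal{L}$ be the set of points within $2n$ of both $v$ and $w$.
This set is bounded and convex.

Follow $\gamma$ from $p_e$ in each direction, stopping at the first edge with no small end.
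By \eqref{eq:pair}, both walks stay in $\mathcal{L}$, and the only edge where they can stop is $vw$.
As $\mathcal{L}$ contains finitely many contact points, $\gamma$ is closed and lies in $\mathcal{L}$.

The increasing path from $w$ to $v$ through $e$ has only one crossing edge, so it crosses $\gamma$ exactly once.
The centre of $v$ or of $w$ is therefore inside $\gamma$, hence in $\mathcal{L}$.
But the centre of each of these two discs is at distance at least $R>2n$ from the other disc, a contradiction.
\end{proof}

\section{Polynomials associated with the small coronas}
\label{sec:polynomials}

Let $h$ be the absolute logarithmic Weil height \cite{BG}.
It vanishes on roots of unity and satisfies
$$
h(xy)\leq h(x)+h(y),\qquad h(x^m)=|m|h(x),\qquad h\Big(\sum_{j=1}^m x_j\Big)\leq\sum_{j=1}^m h(x_j)+\log m .
$$
We use two known results.
\begin{enumerate}
\item
The arithmetic B\'ezout inequality (\cite[Cor.~2.11]{KPS}, see also \cite[Sec.~2.2]{BS}).
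Take $N$ polynomials of $\Z[X_1,\dots,X_N]$ of degree at most $d$, with coefficients at most $e^\eta$ in absolute value.
They have at most $d^N$ isolated common zeros.
The coordinates of such a zero generate a field of degree at most $d^N$ and have height at most $d^N(N\eta+2N\log(N+1))$.
\item
A weak form of Dobrowolski's theorem \cite{Dob}.
There is an absolute constant $c_0>0$ such that a nonzero algebraic number of degree at most $\delta$ is a root of unity or has height at least $c_0/\delta^2$.
\end{enumerate}

Let $\Theta$ be the set of types of the angles of those triangles of the packing which have at least one small disc.
The three sizes of such a type lie in one cluster.
We also write $\theta$ for the value of an angle of type $\theta$.
The constants implied by $O(\cdot)$ in this section and the next are absolute.

\begin{lemma}\label{lem:algebraic}
There is a number $M$ with $2\leq M\leq(2L)^{O(n^3)}$ for which the following holds.
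The numbers $e^{i\theta}$ for $\theta\in\Theta$, and the ratios of two radii of the same cluster, have height at most $M$ and all lie in one number field $K$ of degree at most $M$.
\end{lemma}

\begin{proof}
Set $X_a=1$ if $a$ is the largest size of its cluster, and take an unknown $X_a$ for every other size.
Take an unknown $Z_\theta$ for each $\theta\in\Theta$.
This makes $N\leq n^3$ unknowns.
For each type $\theta=(a,b,c)$ in $\Theta$, write the equation
\begin{equation}\label{eq:quadratic}
(X_a+X_b)(X_c+X_b)(Z_\theta-1)^2+4X_aX_cZ_\theta=0.
\end{equation}
For the angle vector $(m_\theta)$ of the corona of each small disc, write
\begin{equation}\label{eq:corona}
\prod_\theta Z_\theta^{m_\theta}=1.
\end{equation}
These equations have degree at most $7L$ and coefficients at most $20$ in absolute value.
By \eqref{eq:angle}, they hold when $Z_\theta=e^{i\theta}$ and $X_a$ is $r_a$ divided by the largest radius of its cluster.

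Consider a complex vector in the kernel of the Jacobian matrix at this point, and set $u_a=dX_a/X_a$.
Since $0<\theta<\pi$, the two roots $e^{\pm i\theta}$ of \eqref{eq:quadratic} are distinct.
Hence $dZ_\theta=iZ_\theta\,d\theta$, where $d\theta$ is obtained by differentiating \eqref{eq:angle}:
$$
\cot\frac{\theta}{2}\,d\theta=\frac{r_b}{r_a+r_b}(u_a-u_b)+\frac{r_b}{r_c+r_b}(u_c-u_b).
$$
Equation \eqref{eq:corona} gives $\sum m_\theta\,d\theta=0$.
The value of $u$ at a small disc is thus an average, with positive weights, of its values on the corona.
So the real and imaginary parts of $u$ are balanced.
They vanish at one size of each cluster, hence everywhere by Lemma~\ref{lem:balanced}.

The Jacobian matrix therefore has rank $N$.
The equations \eqref{eq:quadratic} have independent differentials, so adding to them at most $n-1$ of the equations \eqref{eq:corona} gives a square system of which our point is an isolated zero.
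The arithmetic B\'ezout inequality concludes.
\end{proof}

Let $\Gamma\subset K^*$ be the group generated by the $e^{i\theta}$ for $\theta\in\Theta$.
The next lemma is a standard volume count.

\begin{lemma}\label{lem:few}
For $H\geq 1$, the group $\Gamma$ has at most $(MH)^{O(n^3)}$ elements of height at most $H$.
\end{lemma}

\begin{proof}
Send $x\in\Gamma$ to the vector with coordinates $\frac{[K_\nu:\Q_\nu]}{2[K:\Q]}\log|x|_\nu$, indexed by the places $\nu$ of $K$.
This is a homomorphism, and the $\ell^1$ norm of the image of $x$ is $h(x)$.
The images span a space of dimension at most $n^3$, and distinct images are at least $c_0/M^2$ apart.
At most $(1+2M^2H/c_0)^{n^3}$ of them thus have norm at most $H$.
The kernel consists of roots of unity of $K$.
There are at most $2M^2$ of these, because Euler's function satisfies $\varphi(m)\geq\sqrt{m/2}$.
\end{proof}

\section{Large coronas}
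\label{sec:large}

We now show that a very large disc would produce too many elements of small height in $\Gamma$.

\begin{lemma}\label{lem:gap}
One has $R\leq(2L)^{O(n^6)}$.
\end{lemma}

\begin{proof}
There are two cases.

\medskip\noindent
{\bf No triangle has two large discs and a small one.}
Some large disc touches a small one, and its whole corona is then small.
Let $(m_\theta)$ be its angle vector and $m=\sum m_\theta$.
At most $n^2$ types occur.
They all belong to $\Theta$, and $\theta\leq\pi/R$ by \eqref{eq:angle}.
For $0\leq j\leq m$, set
$$
\alpha_j:=\sum_\theta\Big\lfloor\frac{jm_\theta}{m}\Big\rfloor\theta .
$$
This sequence goes from $0$ to $2\pi$ by nonnegative steps of at most $n^2\pi/R$.
So $e^{i\alpha_j}$ takes at least $2R/n^2$ values in $\Gamma$.

Since $\sum m_\theta\theta=2\pi$, the number $e^{im\alpha_j}$ is the product of the $e^{i\theta}$ with exponents $m\lfloor jm_\theta/m\rfloor-jm_\theta$.
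These are at most $m$ in absolute value, so $h(e^{i\alpha_j})\leq n^2M$.
Lemma~\ref{lem:few} gives $2R/n^2\leq(2L)^{O(n^6)}$.

\medskip\noindent
{\bf Some triangle has two large discs $v,w$ and a small disc $b$.}
Let $\rho\leq\rho'$ be the radii of $v$ and $w$, so that $\rho\geq R\geq 400$.
Choose complex coordinates in which the edge from $v$ to $w$ has direction $1$.
For $0<s\leq4\sqrt\rho$, consider the line parallel to this edge at distance $s$, on the side of $b$.
Let $I_s$ be the segment of this line which spans the space between $v$ and $w$.
Its length is at most $s^2/\rho+s^2/\rho'\leq 32$.
By Lemma~\ref{lem:three}, no third large disc comes within distance $40$ of $I_s$.

Take $s$ such that the line contains no centre and no contact point.
Let $T_0,\dots,T_\ell$ be the triangles met by $I_s$, in order from $v$ to $w$.
Then $v$ is a disc of $T_0$ and $w$ is a disc of $T_\ell$.
If $\ell=0$, then $T_0$ is the triangle $vwb$.
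Every edge is covered by its two discs, so $I_s$ passes from $T_j$ to $T_{j+1}$ inside a small disc common to both.
Hence all the $T_j$ have a small disc, and all their sizes lie in one cluster.
By comparing areas, $I_s$ meets $O(L^2)$ small discs.
Each has at most $7L$ edges, so $\ell=O(L^3)$.

Let $\zeta$ be the direction, as a complex number of modulus $1$, of either edge of $T_0$ leaving $v$.
Every edge of every $T_j$ has direction $\pm\zeta\gamma$, where $\gamma$ is a product of at most $\ell+1$ numbers $e^{\pm i\theta}$ with $\theta\in\Theta$.
These triangles contain a path of at most $\ell+2$ edges from $v$ to $w$.
Summing the edge vectors along it and dividing by $(\rho+\rho')\zeta$ gives
$$
\frac1\zeta=\sum\pm\frac{x+y}{\rho+\rho'}\,\gamma,
$$
where $x$ and $y$ are the radii at the ends of each edge.
By Lemma~\ref{lem:algebraic},
$$
h(\zeta)=O\big((\ell+1)^2M\big)=O(L^6M).
$$
Moreover $\zeta\in\Gamma$, because each triangle around $v$ between the edge $vw$ and the edge of direction $\zeta$ is the triangle $T_0$ for some value of $s$.

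It remains to count these directions.
By \eqref{eq:angle}, the contact point of $v$ and $b$ is the end of a segment $I_s$ with $s\leq2\sqrt\rho$.
Go around $v$ from $b$, away from $w$.
If the current disc is small and touches $v$ at the end of some $I_s$, then the next disc is within distance $2$ of $I_s$, so it is small too.
By \eqref{eq:angle}, its contact point with $v$ is at distance at most $2$ from the previous one.
We thus meet at least $\sqrt\rho$ contact points with $s\leq 4\sqrt\rho$.
Each of them lies on an edge of the triangle $T_0$ obtained for a slightly smaller $s$, and gives a different $\zeta$.
Lemma~\ref{lem:few} yields $\sqrt R\leq(2L)^{O(n^6)}$.
\end{proof}

We now drop the assumption \eqref{eq:gap}.

\begin{proposition}\label{prop:ratio}
There is an absolute constant $c$ such that $r_n/r_1\leq\exp((cn^6)^n)$ in every compact packing with $n$ sizes.
\end{proposition}

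\begin{proof}
Set $L_k=r_k/r_1$.
For each $k<n$, either $r_{k+1}/r_k<200n$ or Lemma~\ref{lem:gap} applies.
In both cases $\log(2L_{k+1})\leq cn^6\log(2L_k)$ for an absolute constant $c$.
Since $L_1=1$, the claim follows by induction.
\end{proof}

This induction can be avoided for {\em saturated} packings, those in which no disc of radius $r_1$ fits in an interstice.

\begin{proposition}\label{prop:saturated}
At most $\exp(O(n^4\log n))$ tuples allow a saturated compact packing.
\end{proposition}

\begin{proof}
If all the ratios $r_{k+1}/r_k$ are less than $200n$, apply the second bound of Lemma~\ref{lem:count} with $D=7(200n)^n$.
Otherwise take the first $k$ for which \eqref{eq:gap} holds, so that $L\leq(200n)^n$.

Three mutually tangent discs of radius at least $7r_1$ leave room for a disc of radius $7(2/\sqrt3-1)r_1>r_1$.
Hence every triangle has a small disc, and there is only one cluster.
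The whole tuple can then be read from an isolated zero of the square system in the proof of Lemma~\ref{lem:algebraic}.
This system is specified by $\Theta$ and by $n-1$ angle vectors with entries at most $D$.
There are at most $2^{n^3}n^n(D+1)^{n^3}$ such systems, each with at most $D^{n^3}$ isolated zeros.
\end{proof}

\section{Rational packings}
\label{sec:rational}

We turn to the lower bound.
The plan is to build a packing with $O(X)$ sizes but almost $X^2$ different interstices, and then to choose freely which interstices receive a disc of a new size.
The first step needs many coincidences between radii.
They come from the octahedral packing of Guettler and Mallows \cite{GM} and from its relation with a Bianchi group (see \cite{KN}).

We work on the Riemann sphere, where a half-plane is a disc.
Let $\omega=i\sqrt2$ and $\mathcal{O}=\Z[\omega]$.
Consider the maps
$$
z\mapsto\frac{az+b}{cz+d}\qquad\textrm{and}\qquad z\mapsto\frac{a\bar z+b}{c\bar z+d}.
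$$
Those with $a,b,c,d\in\Q(\omega)$ and $|ad-bc|\in\Q_{>0}$ form a group $\mathcal{M}$.
Those with $a,b,c,d\in\mathcal{O}$ and $ad-bc=\pm1$ form a subgroup $G$.
For $g\in G$, let $\|g\|$ be the operator norm of its matrix, so that $\|gg'\|\leq\|g\|\,\|g'\|$.

Define three mutually tangent discs:
$$
A=\{\re z\leq0\},\qquad B=\{\re z\geq1\},\qquad C=\{|z-\tfrac12|\leq\tfrac12\}.
$$
They leave two open interstices, $\Delta$ above the real axis and $\Delta^-$ below it.
Put in $\Delta$ the three discs
$$
A'=\{|z-\tfrac34-\tfrac\omega2|\leq\tfrac14\},\qquad B'=\{|z-\tfrac14-\tfrac\omega2|\leq\tfrac14\},\qquad C'=C+\omega .
$$
The six discs form a compact packing of the sphere, the {\em octahedron}: any two of them touch, except the pairs $AA'$, $BB'$ and $CC'$.
Consider the reflections
$$
s_1(z)=1-\bar z,\quad s_2(z)=1/\bar z,\quad s_3(z)=\bar z+\omega,\quad s_4(z)=\bar z,\quad s_5(z)=-\bar z .
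$$
The first three act on the octahedron as the permutations $(A\,B)(A'\,B')$, $(B\,C)(B'\,C')$ and $(C\,C')$.
They thus generate its $48$ symmetries, which act transitively on its ordered faces.
Products of two of the five reflections give $z+1$, $z+\omega$, $-1/z$ and $-z$.
Since $\mathcal{O}$ is Euclidean, the five reflections generate $G$.
Let $G_0$ be the subgroup generated by $s_1,\dots,s_4$.

Call a finite compact packing of the sphere {\em rational} if each of its interstices is the image of $\Delta$ by an element of $\mathcal{M}$.
The octahedron is rational.
The maps $s_1$ and $s_2$ generate the stabilizer of $\Delta$ and permute $A,B,C$ in all possible ways.
In particular, every disc of a rational packing has the form $mA$ with $m\in\mathcal{M}$.

A rational packing can be {\em refined} by adding $mA'$, $mB'$ and $mC'$ in each interstice $m\Delta$.
The result is rational and does not depend on the choice of the maps $m$.
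Let $\mathcal{P}$ be the union of the successive refinements of $\{A,B,C\}$; this is the packing of \cite{GM}.
It is invariant under $s_4$.
It is also the union of the successive refinements of the octahedron, so it is invariant under $G_0$.

\begin{lemma}\label{lem:double}
Let $v$ be a disc of a rational packing $P$, and let $\sigma$ be the reflection in its boundary.
Some rational packing contains both $P\setminus\{v\}$ and $\sigma(P\setminus\{v\})$.
\end{lemma}

\begin{proof}
The map $\sigma$ is conjugate to $s_5$ in $\mathcal{M}$.
Consider the packing formed by $P\setminus\{v\}$ and its image.
The interstices of $P$ which do not border $v$ are still there, as are their images.
Each of the others merges with its image into a hole bounded by four discs.

To fill such a hole, we may apply an element of $\mathcal{M}$ and assume that $v=A$ and that the interstice is $\Delta$.
The hole is then bounded by $B$, $C$, $s_5C$ and $s_5B$.
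The map $z\mapsto 2z-1-\omega$ belongs to $\mathcal{M}$ and sends $B$, $A'$, $B'$ and $A$ to these four discs.
It sends $C'$ to the unit disc centred at $\omega$.
Adding this disc cuts the hole into the images of four interstices of the octahedron.
\end{proof}

We now iterate this doubling, in the spirit of the classical use of convex unions of chambers for right-angled reflection groups \cite{Sco}.

\begin{lemma}\label{lem:reach}
Let $P$ be a rational packing containing $A,B,C$, let $\mathcal{R}\subset P$, and let $\gamma$ be a product of reflections in discs of $\mathcal{R}$.
Suppose that $x_1,x_2,x_3\in P\setminus\mathcal{R}$ satisfy $\gamma x_j\subset\Delta$.
Then some rational packing contains $A,B,C,\gamma x_1,\gamma x_2,\gamma x_3$.
\end{lemma}

\begin{proof}
The discs of $\mathcal{R}$ have disjoint interiors, so their reflections generate a free product $\Sigma$ of groups of order two.
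Let $\Omega$ be the complement of their union.
The {\em chambers} $\gamma'\Omega$, for $\gamma'\in\Sigma$, are the vertices of a tree whose edges are the images of the circles bounding the discs of $\mathcal{R}$.
Each such circle separates the chambers of the two half-trees that it defines.
If $U$ is a finite subtree, each edge leaving $U$ bounds a disc on the side away from $U$.
Call these the {\em boundary discs} of $U$.

Say that $U$ is {\em realized} if some rational packing contains $A,B,C$, the boundary discs of $U$, and all the discs $\gamma'x$ with $\gamma'\Omega\in U$ and $x\in P\setminus\mathcal{R}$.
The subtree $\{\Omega\}$ is realized by $P$.

Suppose that $U$ is realized and does not contain $\gamma\Omega$.
Let $v$ be the boundary disc which contains $\gamma\Omega$, and let $\sigma\in\Sigma$ be its reflection.
Since $v$ contains $\gamma x_1\subset\Delta$, it is none of $A,B,C$.
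The boundary discs of the subtree $U\cup\sigma U$ are those of $U$ other than $v$, together with their images by $\sigma$.
By Lemma~\ref{lem:double}, this subtree is realized.
It is strictly closer to $\gamma\Omega$ than $U$, so after finitely many steps we get a realized subtree which contains $\gamma\Omega$.
\end{proof}

\section{Fillings}
\label{sec:fillings}

Let $E=A\cup B\cup C\cup\Delta$.
Call $f\in G$ {\em admissible} if $fE\subset\Delta$ and some rational packing contains $A,B,C,fA,fB,fC$.
In that case, remove from this packing the discs $A,B,C$, those placed in $\Delta^-$ and those placed in $f\Delta$.
The remaining discs form the {\em filling} $\Phi_f$.
They cut $\Delta$ into triangular interstices, one of which is $f\Delta$.

\begin{lemma}\label{lem:many}
For every $\varepsilon>0$, there are a number $\lambda>1$ and a finite set $\mathcal{F}$ of admissible maps such that
\begin{enumerate}
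\item the sets $fE$, for $f\in\mathcal{F}$, are pairwise disjoint;
\item $\|f\|^2\leq\lambda$ for all $f\in\mathcal{F}$;
\item $|\mathcal{F}|\geq\lambda^{2-\varepsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\in G_0$ be $s_4$ followed by the symmetry $(A\,A')(B\,B')(C\,C')$ of the octahedron.
It sends $\Delta$ to the bounded interstice between $A'$, $B'$ and $C'$, so $\tau E\subset\{|z|\leq2\}$.
For $j\geq0$, set $\tau_j(z)=\tau(z)+j\omega$.
Then $\tau_j\in G_0$, $\tau_jE\subset E$ and $\|\tau_j\|=O(j+1)$.
No two of the triples $\tau_j\{A,B,C\}$ share a disc.

We first construct many maps without caring about admissibility.
For a large number $Q$, consider the fractions $p/q$ with $p,q\in\mathcal{O}$ coprime and
$$
Q\leq|q|\leq2Q,\qquad |p/q-\tfrac12-2i|\leq\tfrac14 .
$$
These inequalities define the dilate by $Q$ of a fixed region of $\mathbb{C}^2$.
Coprime pairs have density $1/\zeta_{\Q(\omega)}(2)>0$ in $\mathcal{O}^2$, so there are at least $c_1Q^4$ such fractions, with $c_1>0$ absolute.
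They are at least $1/(4Q^2)$ apart, and at distance at least $1/4$ from the complement of $\Delta$.

For each fraction choose $p',q'\in\mathcal{O}$ with $pq'-p'q=1$.
Adding a multiple of $(p,q)$ to $(p',q')$, we may assume $|q'/q-100|\leq1$.
The map $g_0(z)=(pz+p')/(qz+q')$ then has norm $O(Q)$, and for $|z|\leq2$ it satisfies
$$
\Big|g_0(z)-\frac pq\Big|=\frac{1}{|q|^2\,|z+q'/q|}\leq\frac1{97Q^2}.
$$
The maps $g_0\tau$ thus form a set $\mathcal{G}\subset G$ of at least $c_1Q^4$ elements of norm $O(Q)$, which send $E$ to pairwise disjoint subsets of $\Delta$.
Write each of them as a word in $s_1,\dots,s_5$, and let $t$ bound the number of letters $s_5$ in these words.

Now let $g$ be a product of $m\geq 1$ elements of $\mathcal{G}$.
The $|\mathcal{G}|^m$ choices give pairwise disjoint sets $gE\subset\Delta$.
Moving the letters $s_1,\dots,s_4$ to the right, write $g=\gamma\beta$, where $\beta\in G_0$ and $\gamma$ is a product of at most $tm$ conjugates of $s_5$ by elements of $G_0$.
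These conjugates are the reflections in the discs of a set $\mathcal{R}\subset\mathcal{P}$ with $|\mathcal{R}|\leq tm$.

The triples $\beta\tau_j\{A,B,C\}$, for $0\leq j\leq tm$, consist of discs of $\mathcal{P}$, and no two of them share a disc.
One of them therefore avoids $\mathcal{R}$.
Apply Lemma~\ref{lem:reach} to this triple, taking for $P$ an iterated refinement of $\{A,B,C\}$ which contains both the triple and $\mathcal{R}$.
Since $g\tau_jE\subset gE\subset\Delta$, we find that $f=g\tau_j$ is admissible.

Let $\mathcal{F}$ consist of one such $f$ for each $g$.
The first two properties hold with $\lambda=c_2(tm+1)^2(c_2Q^2)^m$, where $c_2$ is absolute, and $|\mathcal{F}|\geq(c_1Q^4)^m$.
As $t$ depends only on $Q$, the third holds if we take $Q$ large and then $m$ large.
\end{proof}

\section{Inserted discs}
\label{sec:inserted}

The fillings will be placed in the following periodic packing of the plane.
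$$
\begin{array}{c|ccc}
\textrm{radius} & 1/2 & 1/4 & 1/7\\ \hline
\textrm{centres} & \tfrac12+\mathcal{O} & \pm\tfrac14+\tfrac\omega2+\mathcal{O} & \pm\tfrac{2\omega}7+\mathcal{O}
\end{array}
$$
The discs of radius $1/2$ and $1/4$ form alternating horizontal rows, which contain $A'$, $B'$ and $C'$.
Two consecutive rows leave triangular and quadrilateral holes.
A disc of radius $1/7$ touches the four sides of each quadrilateral, since
$$
\big|\tfrac12-\tfrac{2\omega}7\big|=\tfrac9{14}=\tfrac12+\tfrac17
\qquad\textrm{and}\qquad
\big|\tfrac14+\tfrac\omega2-\tfrac{2\omega}7\big|=\tfrac{11}{28}=\tfrac14+\tfrac17 .
$$
This packing is thus compact (its radii are those of case 64 in \cite{FHS}).
The translates of $\tau\Delta$ by $\mathcal{O}$ are among its interstices, where $\tau$ is the map defined in the previous proof.

\begin{proposition}\label{prop:lower}
Let $0<\varepsilon<1/2$.
There is a $D$ such that, for all large $n$, at least $n^{(1-2\varepsilon)n}$ tuples of $n$ radii allow a periodic compact packing whose coronas have at most $D$ discs.
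\end{proposition}

\begin{proof}
Take $\mathcal{F}$ and $\lambda$ from Lemma~\ref{lem:many}, with a filling $\Phi_f$ for each $f\in\mathcal{F}$.
The constants below may depend on these data.
Let $\ell\geq1$ and $X=\lambda^\ell$.
To a word $(f_1,\dots,f_\ell)\in\mathcal{F}^\ell$, associate the set of discs
$$
\tau\Phi_{f_1}\ \cup\ \tau f_1\Phi_{f_2}\ \cup\ \dots\ \cup\ \tau f_1\cdots f_{\ell-1}\Phi_{f_\ell}.
$$
These discs cut $\tau\Delta$ into triangular interstices.
One of them, called {\em final}, is $g\Delta$ with $g=\tau f_1\cdots f_\ell$.
Different words give disjoint final interstices, hence different maps $g$.

Give each word its own translate of $\tau\Delta$ in the above packing, place its discs there, and repeat with a large enough period.
This yields a periodic compact packing $P_\ell$.
Since $fE\subset\Delta$, a disc of one filling can only touch the discs of that filling, the three discs around it, and the discs of the next filling.
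A disc of the initial packing has at most $10$ neighbours there and borders at most one filling.
So the coronas have at most $D:=2\max_f|\Phi_f|+10$ discs, even if a disc is inscribed in each final interstice.

\medskip\noindent
{\bf The packing $P_\ell$ has $O(X)$ sizes, all rational.}
If $m\in\mathcal{M}$ has coefficients $a,b,c,d$, the circles $m(\partial A)$ and $m(\R)$ have respective curvatures
\begin{equation}\label{eq:curvature}
\frac{2|\re(c\bar d)|}{|ad-bc|}\qquad\textrm{and}\qquad\frac{2|\im(c\bar d)|}{|ad-bc|}.
\end{equation}
Write each of the finitely many discs of the fillings as $mA$, with the matrix of $m$ scaled by an integer so as to have entries in $\mathcal{O}$.
Then $|\det m|$ is an integer, because it is rational and its square is an integer.
Let $q$ be a common multiple of these integers.
Each added disc of $P_\ell$ is a translate of some $g'mA$, with $g'\in G$ and $\|g'\|^2=O(X)$.
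By \eqref{eq:curvature}, its curvature is a multiple of $1/q$ and is $O(X)$.
Hence $P_\ell$ has at most $c_3X$ sizes, with $c_3$ independent of $\ell$.

\medskip\noindent
{\bf The final interstices offer $X^{2-\varepsilon-o(1)}$ new sizes.}
Let $x,y,z$ be the curvatures of $gA,gB,gC$, the three discs around a final interstice.
By \eqref{eq:curvature}, they are integers and are $O(X)$.
Descartes' formula gives the curvature of the inscribed disc:
$$
\kappa=x+y+z+2\sqrt{xy+yz+zx}.
$$
The square root is the curvature of the circle through the three contact points, which is $g(\R)$.
By \eqref{eq:curvature}, it is a nonzero integer multiple of $\sqrt2$.
Thus $\kappa$ is irrational, and it determines both $x+y+z$ and $xy+yz+zx$.
It then determines the integer
$$
(x-y)^2+(x-y)(y-z)+(y-z)^2=(x+y+z)^2-3(xy+yz+zx),
$$
which is $O(X^2)$.
The form $U^2+UV+V^2$ represents $0$ once, and a positive integer at most six times as often as it has divisors.
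By the divisor bound, at most $X^{o(1)}$ triples $(x,y,z)$ give the same $\kappa$.

Suppose that two maps $g$ and $g'$ give the same triple.
A Euclidean isometry $\iota$ then sends $gA,gB,gC$ to $g'A,g'B,g'C$, and so $g\Delta$ to $g'\Delta$.
The map $g'^{-1}\iota g$ fixes $0$, $1$ and $\infty$ and preserves $\Delta$, so it is the identity.
Hence $\iota\in G$, which forces $\iota$ to be a translation by some $t\in\mathcal{O}$ composed with one of the four elements of $\langle s_4,s_5\rangle$.
Both interstices lie within distance $2$ of the origin, so $|t|\leq4$.
A triple therefore comes from $O(1)$ words.

As there are at least $X^{2-\varepsilon}$ words, $\kappa$ takes $Y\geq X^{2-\varepsilon-o(1)}$ values.

\medskip\noindent
{\bf Choice of the new sizes.}
Given a large $n$, take the largest $\ell$ with $c_3\lambda^\ell\leq\varepsilon n$.
Then $X=\Theta(n)$, and $P_\ell$ has $n_0\leq\varepsilon n$ sizes.
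Choose any $n-n_0$ of the $Y$ values of $\kappa$, and inscribe a disc in each final interstice whose value was chosen.
The result is a periodic compact packing with exactly $n$ sizes.
Its largest radius is always $1/2$, so different choices give tuples which are different even up to scaling.
For large $n$, their number is
$$
\binom{Y}{n-n_0}\geq\Big(\frac Yn\Big)^{(1-\varepsilon)n}\geq n^{(1-\varepsilon-o(1))(1-\varepsilon)n}\geq n^{(1-2\varepsilon)n}.
$$
\end{proof}

\section{Conclusion}

Lemma~\ref{lem:count} and Proposition~\ref{prop:lower} prove Theorem~\ref{th:bounded}.
Since $\varepsilon$ is arbitrary, the lower bound of Theorem~\ref{th:main} follows.
Proposition~\ref{prop:ratio} gives the bound on $r_n/r_1$, and shows that no corona has more than $7\exp((cn^6)^n)$ discs.
The second bound of Lemma~\ref{lem:count} then gives
$$
\log N_n\leq n^3\big((cn^6)^n+\log 8\big)=n^{(6+o(1))n},
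$$
which completes the proof of Theorem~\ref{th:main}.

The two bounds on $N_n$ are still one exponential apart.
This exponential comes from the induction in Proposition~\ref{prop:ratio}, which allows for many successive large jumps between consecutive radii.
We know of no packing which has such jumps.
By Lemma~\ref{lem:count}, a bound $r_n/r_1\leq\exp(n^{O(1)})$ would give $N_n\leq\exp(n^{O(1)})$.

\end{document}
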